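# Complete overdamping of scalar quasinormal modes of power-Maxwell black strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the whole quasinormal spectrum of a massless scalar at zero momentum becomes purely imaginary on an anti-de Sitter power-Maxwell black string. For every exponent $s<0$ we prove that this happens if and only if the reduced charge is at least the value $q_*$ at which the Penrose diagram is a square. At and above $q_*$ all modes are purely imaginary and simple. Below $q_*$ only finitely many are purely imaginary. For $s=-1/2$ an elementary equation gives $q_*\simeq0.82525$. Infinitely many exceptional points accumulate at $q_*$ from below, and we derive their asymptotic law. We also extend the known endpoint spectrum to a high-overtone formula for all $q>q_*$, and show that complete overdamping there survives slow rotation.

## I. Introduction

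A pair of quasinormal modes (QNMs) can meet on the imaginary frequency axis and separate into two purely damped modes. Mirekhtiary and Sakallı [1] found such exceptional points for a massless scalar on anti-de Sitter (AdS) black strings with a power-Maxwell source. For the exponent $s=-1/2$, using the Horowitz-Hubeny series [2], they located collisions of the first three pairs at reduced charges $0.72626$, $0.786$ and $0.804$. They also solved the endpoint $q=1$ exactly. Pole collisions occur for massive-gravity strings as well [3], and the self-dual axion brane is another solvable background [4]. Sequences of exceptional points have been found numerically near extremality [5,6]. These works treat finitely many modes or a single background, so they do not say when the entire spectrum is overdamped.

High overtones are governed by the complex tortoise distance from the boundary to the singularity [7–11]. Its real part fixes whether the singularity bends inward or outward in the Penrose diagram [12,13], and a link between this shape and imaginary spectra was suggested in Ref. [14]. The standard overtone formula, however, assumes a Stokes geometry [11] and does not control low modes. Continued to a square diagram, it gives $\mathrm{Re}\,\omega\to\kappa\ln2/\pi$, where $\kappa$ is the surface gravity. We will see that the true value is zero.

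We prove three results, each for all $s<0$. First, the spectrum is entirely imaginary exactly when the singularity does not bend inward, that is, for $q\ge q_*$. Second, for $q>q_*$ the damping rates approach the Matsubara values with an explicit power correction. Third, infinitely many exceptional points accumulate at $q_*$, at a rate that we compute.

The reality proof adapts the functional-relation argument of Dorey, Dunning and Tateo [15], extended by Shin [16], for $\mathcal{PT}$-symmetric oscillators. Our characteristic function is essentially the inverse two-sided correlator of Ref. [9]. In the imaginary tortoise direction the potential is a singular version of those studied by Gasymov [17]. The new ingredient is a sign property of the potential in that direction, which holds down to $q_*$.

Section II defines $q_*$ and describes the complex geometry. Section III sets up the spectral problem. Section IV proves the threshold and the overtone formula, and Sec. V treats the exceptional points. Rotation is added in Sec. VI. Checks and limitations are given in Sec. VII, followed by conclusions in Sec. VIII.

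## II. Power-Maxwell black strings

We first locate the critical charge, and then study the curve on which the tortoise coordinate is imaginary.

### A. Background and critical charge

Set the AdS and horizon radii to one and let $u=1/r$. The static string of Ref. [1] is

$$ds^2=\frac{1}{u^2}\Big(-h\,dt^2+\frac{du^2}{h}+d\varphi^2+dz^2\Big),\qquad h=1-qu^\nu-bu^3. \tag{1}$$

Here $q\in[0,1]$ is the reduced charge, called $\hat q$ in Ref. [1], and $b=1-q$. The exponents $p=2/(1-2s)$ and $\nu=2-p$ lie in $(0,2)$. The surface gravity is $\kappa=(q\nu+3b)/2$.

Let $x=\int_0^u du/h$. A prime denotes $d/dx$. On passing above the horizon $u=1$, the singularity $u=\infty$ is reached at

$$x_s=\tau+iL,\qquad \tau=\mathrm{PV}\!\int_0^\infty\frac{du}{h},\qquad L=\frac{\pi}{2\kappa}. \tag{2}$$

The Kruskal product $-e^{-2\kappa x}$ is $-1$ on the boundary and $e^{-2\kappa\tau}$ on the singularity. The Penrose diagram is therefore a square when $\tau=0$.

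Write $h/2\kappa=c\,h_\nu+(1-c)h_3$, with $h_j=(1-u^j)/j$ and $c=q\nu/2\kappa$, so that $dc/dq>0$. The difference $h_\nu-h_3$ is positive except for a double zero at $u=1$. Hence

$$\frac{d(2\kappa\tau)}{dc}=-4\kappa^2\int_0^\infty\frac{h_\nu-h_3}{h^2}\,du<0. \tag{3}$$

At $q=0$ we have $\tau=\pi/(3\sqrt3)$. As $q\to1$, $\tau$ tends to $(\pi/\nu)\cot(\pi/\nu)<0$ if $\nu>1$, and to $-\infty$ otherwise. Thus $\tau$ has exactly one zero $q_*\in(0,1)$, and it is simple. For $s=-1/2$, where $\nu=1$, partial fractions give

$$\tau=\frac{1}{1+2b}\Big(\frac12\ln b+\frac3S\arctan S\Big),\qquad S=\sqrt{\frac4b-1}, \tag{4}$$

and $q_*\simeq0.82525$.

### B. The imaginary tortoise line

Define

$$H=-\frac hu=qu^{\nu-1}+bu^2-\frac1u,\qquad G=-\frac{dh}{du}=A+3bu^2,\qquad A=q\nu u^{\nu-1}.$$

With $C=3-\nu=1+p$, these functions obey

$$H'=H(H-G),\qquad G'=H(CA-2G),\qquad A'=(1-\nu)HA, \tag{5}$$

$$CA=\nu\,(3H-G+3/u). \tag{6}$$

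Put $u=\rho e^{i\theta}$ and $H=H_1+iH_2=|H|e^{i\beta}$. On the curve $x=i\sigma$, with a dot for $d/d\sigma$,

$$\dot\rho=\rho H_2,\qquad \dot\theta=-H_1,\qquad \dot\beta=\mathrm{Re}(H-G). \tag{7}$$

**Lemma 1.** *For $0<q\le1$, the curve $u(i\sigma)$ leaves $u=0$ along an arc on which $0<\theta,\beta<\pi/2$. If $\nu<1$, then also $\beta>\theta$. The arc ends as follows.*

*(a) If $q>q_*$, it ends at $\sigma=L$ at a real point $u_*>1$.*

*(b) If $q=q_*$, it ends at $\sigma=L$ at $u=\infty$.*

*(c) If $q<q_*$, it ends at a point $u_1$ with argument $\theta_1\in(\pi/4,\pi/2)$. Along the ray from $u_1$ to infinity, $\mathrm{Re}\,x$ increases and $x\to x_s$.*

*In each case $h$ has no zeros between this path and the positive real axis.*

*Proof.* For small $\sigma$,

$$H=\frac i\sigma+\frac{q\nu}{1+\nu}(i\sigma)^{\nu-1}[1+o(1)].$$

Thus $H_1>0$ and $\pi/2-\beta\sim\nu(\pi/2-\theta)$. Take the maximal arc on which $H_1>0$ and $0<\theta<\pi/2$.

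If $\nu\ge1$, then $\rho H_2\ge\sin\theta$ term by term. If $\nu<1$, then $\beta>\theta$ initially. At a point where $\mathrm{Im}(H/u)=0$ we have

$$q\rho^\nu\sin p\theta=(b\rho^3+2\cos\theta)\sin\theta.$$

The inequality $\tan[(1-\nu)\theta]<(1-\nu)\tan\theta$ is equivalent to $\sin p\theta<p\sin\theta\cos[(1-\nu)\theta]$. At such a point, therefore,

$$\rho(\dot\beta-\dot\theta)=pq\rho^\nu\cos[(1-\nu)\theta]-b\rho^3\cos2\theta-2\cos\theta>0.$$

So $\beta>\theta$ persists. The same inequality excludes convergence to a nonreal zero of $h$, since that would take infinite $\sigma$ and make $\beta-\theta$ unbounded.

By Eq. (7), $\rho$ increases and $\theta$ decreases. Since $\arg(-h)=\beta+\theta$, the arc lies in

$$D=\{0<\theta<\pi/2:\ -\mathrm{Im}\,h=q\rho^\nu\sin\nu\theta+b\rho^3\sin3\theta>0\}.$$

This domain is star-shaped about the origin, contains the sector $0<\theta\le\pi/3$, and contains no zero of $h$. The arc can end in three ways.

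It may reach a real point $u_*$. Then $H(u_*)\ge0$, and $u_*\ne1$ because $\mathrm{Re}\,x=0$. Hence $u_*>1$, $\sigma=L$ and $\tau=\int_{u_*}^\infty du/h<0$.

It may reach infinity. If $b=0$, then $\mathrm{Re}\,x$ would tend to $\tau<0$, which is impossible. If $b>0$, the condition $H_1>0$ forces $\lim\theta\le\pi/4$. Then $x\to x_s$ and $\tau=0$.

Finally, it may reach a point $u_1\in D$ with $H_1=0$. On the ray through $u_1$,

$$\rho\,\partial_\rho\mathrm{Re}\,x=-\frac{H_1}{|H|^2},\qquad \rho H_1=-\cos\theta_1+q\rho^\nu\cos[(\nu-1)\theta_1]+b\rho^3\cos2\theta_1.$$

Since $\mathrm{Re}\,x$ vanishes at $0$ and at $u_1$, $H_1$ has an earlier zero. Descartes' rule then gives $b>0$, $\theta_1>\pi/4$, and $H_1<0$ beyond $u_1$. Consequently $-h$ avoids $[0,\infty)$ on the whole ray. It also does so on the ray $\theta=\pi/4$ and on small and large arcs joining the two. By the argument principle, $h$ has no zeros in between. Thus $x\to x_s$ along the ray, and $\tau>0$.

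The three endings give the three signs of $\tau$, which proves the lemma. ∎

## III. Scalar perturbations and methods

This section expresses the QNMs as zeros of an entire function, derives a functional relation for it, and records the estimates used later.

### A. Wave equation and characteristic function

Write $\omega=-i\Gamma$ and $E=\Gamma^2$, so that purely damped modes have real $\Gamma$. At zero momentum the radial equation is

$$(u^{-2}R')'=E\,u^{-2}R. \tag{8}$$

As in Ref. [1], a QNM is a nonzero solution with $R=O(u^3)$ at the boundary and $e^{-\Gamma x}R$ analytic at $u=1$.

Every QNM has $\mathrm{Re}\,\Gamma>0$. If $\mathrm{Re}\,\Gamma<0$, the solution decays at the horizon and $\int u^{-2}(|R'|^2+E|R|^2)dx=0$ forces $E<0$, a contradiction. If $\Gamma\ne0$ is imaginary, $R$ is proportional to a real function and cannot be purely ingoing. If $\Gamma=0$, $R$ has a logarithm at the horizon.

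For $E\ne0$, the map $\psi=R'/u$ has inverse $R=u^2(\psi/u)'/E$. It turns Eq. (8) into

$$\psi''=(E+U)\psi,\qquad U=u''/u=GH. \tag{9}$$

The horizon condition is unchanged, and the normalizable solution becomes the solution $\phi\sim x$. With $y=x-x_s$ and $b>0$ in the second expansion,

$$U\sim-q\nu x^{\nu-2}\quad(x\to0),\qquad U=\frac{3}{4y^2}+Ky^{\delta-2}+O(|y|^{\delta_1-2})\quad(y\to0), \tag{10}$$

$$\delta=\frac{3-\nu}{2},\qquad \delta_1=\min\Big(2\delta,\frac32\Big),\qquad K=\frac{(3-\nu)(1+\nu)}{4(5-\nu)}\,\frac qb\,(2b)^\delta.$$

The second expansion follows from $2bu^2y=1-\frac{2q}{(5-\nu)b}u^{\nu-3}+\dots$.

Let $\phi_\pm$ be the continuations of $\phi$ to $u>1$ above and below the horizon, and let $\{f,g\}=fg'-f'g$. Define the entire function

$$\mathcal W(E)=-i\{\phi_+,\phi_-\}.$$

For $\Gamma\notin\kappa\mathbb Z$, expand $\phi=c_{\rm in}\psi_{\rm in}+c_{\rm out}\psi_{\rm out}$ in the horizon solutions $e^{\pm\Gamma x}[1+O(u-1)]$. Then

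$$\mathcal W=-4\Gamma\sin(2\Gamma L)\,c_{\rm in}c_{\rm out}. \tag{11}$$

In $\mathrm{Re}\,\Gamma>0$ the function $\mathcal J=\{\phi,\psi_{\rm out}\}=-2\Gamma c_{\rm in}$ is analytic, and it is nonzero by the stability argument above. The coefficient $c_{\rm out}$ is the Horowitz-Hubeny function up to a nonvanishing factor. At $\Gamma=m\kappa$ with $m$ a positive integer, $\mathcal W=0$ says that $\phi$ is a second eigenvector of the horizon monodromy. This means that $\phi$ has no logarithm, which is the QNM condition there.

For $E<0$ we have $c_{\rm out}=\overline{c_{\rm in}}\ne0$, so $\mathcal W\ne0$. At $E=0$ we have $\phi=u$. The identity $\phi'=-H\phi+(E/u)\int_0^xu\phi\,dx$ then gives $\mathcal W=-2LE+O(E^2)$.

The QNMs are therefore exactly the zeros of $\mathcal W$ other than its simple zero at the origin. The multiplicity of a mode is the order of the zero.

### B. Functional relation

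Let $\chi$ be a solution on $u>1$ fixed either by $\chi(u_*)=0$, $\chi'(u_*)=1$, or by $\chi\sim y^{3/2}$ at the singularity. Put $B_\pm=\{\phi_\pm,\chi\}$, so that $B_-(E)=\overline{B_+(\bar E)}$.

Let $\eta\sim e^{-\Gamma\,\mathrm{Re}\,x}$ be the interior solution that decays at the horizon. Then $\{\phi_\pm,\eta\}=e^{\pm i\Gamma L}\mathcal J$. The Plücker identity for the four solutions gives

$$i\,\mathcal W\,\{\chi,\eta\}=\mathcal J\,\Delta,\qquad \Delta=e^{-i\Gamma L}B_+-e^{i\Gamma L}B_-. \tag{12}$$

Since $U>0$ for $u>1$, an integration by parts shows that $\{\chi,\eta\}=0$ would force $E<0$. In $\mathrm{Re}\,\Gamma>0$ the QNMs are thus the zeros of $\Delta$, with multiplicity.

### C. Born estimates

Consider $-\psi_{\xi\xi}+[j(j+1)\xi^{-2}+Q]\psi=\mu^2\psi$ on a finite interval, with $j\in\{0,1/2\}$ and $\xi Q$ integrable. The regular solution is a Born series starting from $\mu^{-j-1}\sqrt{\pi\mu\xi/2}\,J_{j+1/2}(\mu\xi)$. Its $k$th term is bounded by

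$$\frac{c_0^{\,k+1}}{k!}\,\ell_\mu(\xi)^{j+1}e^{|\mathrm{Im}\,\mu|\xi}\Big(\int_0^\xi\ell_\mu|Q|\Big)^k,\qquad \ell_\mu(\xi)=\frac{\xi}{1+|\mu|\xi}, \tag{13}$$

for a constant $c_0$. Derivatives obey the same bound with $\ell_\mu^{\,j}$ in place of $\ell_\mu^{\,j+1}$ [18, Lemma 2.2 and its proof]. That proof uses only $|Q|$, so $Q$ may be complex. Together with Gronwall's inequality on compact paths, this shows that $\mathcal W$ and $B_\pm$ have order at most $1/2$ in $E$.

## IV. Static spectrum and complete overdamping

We now fix the sign of $\mathrm{Im}\,U$ on the curve of Lemma 1. The threshold then follows from Eq. (12).

### A. Sign of the potential

**Lemma 2.** *If $q>q_*$, then $\mathrm{Im}\,U(i\sigma)>0$ for $0<\sigma<L$. If $q=q_*$, it is nonnegative, and it is positive for small $\sigma$.*

*Proof.* We have $U=AH+3bu^2H$. By Lemma 1, $\alpha=\arg(AH)=\beta+(\nu-1)\theta$ lies in $(0,\pi)$. Hence $\mathrm{Im}\,U>0$ if $b=0$ or if $\beta+2\theta\le\pi$, and in particular if $\theta\le\pi/4$. By Eq. (10) it is also positive for small $\sigma$, locally uniformly in $q$.

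Possible zeros are thus confined to a compact arc that depends continuously on $q\in(q_*,1]$, and there are none at $q=1$. Suppose a zero exists, and take the largest $q$ for which one does. That zero is a minimum, so

$$\mathrm{Im}\,U=0,\qquad \mathrm{Re}\,U'=0,\qquad \mathrm{Im}\,U''\le0.$$

We show that the first two conditions contradict the third. Equation (5) gives

$$U'=CAH^2-U(G+H),\qquad U''=U'(pH-4G)+U(pH^2+CU-3G^2). \tag{14}$$

At the zero, $G=-\lambda\bar H$ for a real $\lambda$, and $\pi<\beta+2\theta<3\pi/2$. Set

$$Z=\frac{|A|}{|H|},\qquad M=\frac{C\,\mathrm{Im}(AH)}{H_1H_2}=\frac{CZ\sin\alpha}{\sin\beta\cos\beta}.$$

Taking the imaginary part of $U'/H$ gives $U'=i|H|^2H_2(M+2\lambda^2)$. Substitution in Eq. (14) yields

$$CAH/\bar H=iMH_2-\lambda(1-\lambda)H, \tag{15}$$

$$\mathrm{Im}\,U''=|H|^2H_1H_2\,\Phi,\qquad \Phi=M(p+4\lambda)+2\lambda^3-2p\lambda(1-\lambda). \tag{16}$$

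It remains to prove $\Phi>0$. Multiply Eq. (6) first by $H$ and then by $u$, and take imaginary parts. Use also that $(G-A)/u^2$ is real. This gives

$$M=3\nu\Big(2+\frac{\cos\theta}{\rho H_1}-\frac{\sin\theta}{\rho H_2}\Big)>3\nu, \tag{17}$$

$$CZ\,\frac{\sin\nu\theta}{\nu}=3\sin(\beta+\theta)-\lambda\sin(\beta-\theta), \tag{18}$$

$$\lambda\sin(\beta+2\theta-\pi)=Z\sin C\theta. \tag{19}$$

The inequality in Eq. (17) uses $\rho H_2\ge\sin\theta$ if $\nu\ge1$, and $\beta>\theta$ if $\nu<1$.

*Case $\lambda\ge0$.* If $\Phi\le0$, then $0<\lambda<1$ and $M<2\lambda(1-\lambda)\le1/2$. Equation (15) then gives $CZ\le\lambda(1-\lambda)\le1/4$. Equation (17) gives $\nu<1/6$, and Eq. (19) gives $\theta<\pi/C<2\pi/5$. Since $\pi/2<\beta+\theta<\pi/2+\theta$, Eq. (18) implies

$$CZ\theta\ge2\sin(\beta+\theta)>2\cos\theta.$$

Hence $CZ>0.49$, a contradiction.

*Case $\lambda<0$.* By Eq. (19), $C\theta>\pi$. Thus $\nu<1$ and $\beta>\theta>\pi/3$. The real part of Eq. (15) is positive, so $\alpha+\beta<\pi/2$. This implies $(1+\nu)\theta<\pi/2$, hence $\nu\theta<\pi/6$ and

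$$C\sin(\nu\theta)/\nu>3C\theta/\pi>3.$$

Since $C\theta=\beta+2\theta-\alpha$, Eq. (19) gives $|\lambda|<Z$. Equation (18) now gives first $Z<3/2$, and then

$$Z<\sin(\beta+\theta)+\sin(\beta-\theta)=2\sin\beta\cos\theta.$$

Also $\theta>\pi/C\ge\pi/3+\pi\nu/9$. By concavity of the cosine, $2\cos\theta<1-\sqrt3\pi\nu/9<p/2$. Using $\sin\alpha<\cos\beta$, we obtain

$$\lambda=-\frac{pk}{2}\quad\text{with }0<k<1,\qquad M<\frac{p(1+p)}{2}.$$

In these variables

$$\Phi=Mp(1-2k)+p^2k\Big(1+\frac{pk}{2}-\frac{pk^2}{4}\Big).$$

This is positive for $k\le1/2$. For $k>1/2$ the bound on $M$ gives

$$\frac{\Phi}{p^2}>\frac12+\frac p4\big[2(1-k)^2-k^3\big]>\frac12-\frac p4>0.$$

The statement for $q>q_*$ follows. The one for $q=q_*$ follows by continuity and Eq. (10). ∎

### B. The threshold

**Theorem 1.** *Let $s<0$.*

*(i) If $q_*\le q\le1$, every QNM is purely imaginary and simple. The rates form an infinite sequence $0<\Gamma_0<\Gamma_1<\dots$ with $\Gamma_0\le2\kappa$ and $\Gamma_{n+1}-\Gamma_n\le2\kappa$.*

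*(ii) If $0\le q<q_*$, only finitely many QNMs are purely imaginary, and infinitely many have $\mathrm{Re}\,\omega\ne0$.*

*Proof of (i).* Choose $\chi$ to vanish at the end $x=iL$ of the curve in Lemma 1. If $B_+(E)=0$, then $\phi$ vanishes at both ends of the curve. Integration by parts gives $\int|\dot\phi|^2=\int(E+U)|\phi|^2$. There are no boundary terms, even at $q_*$, where $\phi=O(|y|^{3/2})$. By Lemma 2,

$$\mathrm{Im}\,E\int_0^L|\phi|^2d\sigma=-\int_0^L\mathrm{Im}\,U\,|\phi|^2d\sigma<0.$$

Hadamard's theorem now gives

$$B_+(E)=B_+(0)\prod_j\Big(1-\frac{E}{E_j}\Big),\qquad \mathrm{Im}\,E_j<0, \tag{20}$$

where $B_+(0)=\{u,\chi\}$ is real and nonzero.

Let $\Gamma$ lie in the open first quadrant. Then $\mathrm{Im}\,E>0$, so $B_+\ne0$ and, factor by factor, $|B_+|\ge|B_-|$. Also $|e^{-i\Gamma L}|>|e^{i\Gamma L}|$. Hence $\Delta\ne0$. Complex conjugation excludes the fourth quadrant.

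For real $\Gamma$, the mode condition is $\sin\Theta=0$, where

$$\Theta=\Gamma L-\arg[B_+(\Gamma^2)/B_+(0)].$$

By Eq. (20), $\Theta(0)=0$ and $d\Theta/d\Gamma\ge L$. This gives simplicity and both bounds, since $\pi/L=2\kappa$.

*Proof of (ii).* Let $\Gamma\to+\infty$. Use the path of Lemma 1(c), or the ray $\theta=\pi/3$ if $q=0$. The function $N=2\Gamma e^{-\Gamma x}\phi$ satisfies

$$N(x)=1-e^{-2\Gamma x}+\int_0^x\frac{1-e^{-2\Gamma(x-x_1)}}{2\Gamma}\,U(x_1)N(x_1)\,dx_1.$$

Since $\mathrm{Re}\,x$ is nondecreasing, the kernel is bounded by $\min(\ell,1/\Gamma)$, where $\ell$ is the arclength up to $x$. Put $z=\Gamma y$. By Eq. (10),

$$\int\min(\ell,1/\Gamma)\,|U|\,d\ell=o(1)+O(1/|z|).$$

Gronwall's inequality and $\tau>0$ give $N=1+o(1)+O(1/|z|)$ on the part of the path near $x_s$ with $|z|\ge1$.

The function $f=e^zN$ solves $f_{zz}=(1+U/\Gamma^2)f$. The coefficient tends to $1+3/(4z^2)$ locally uniformly in $-\pi<\arg z\le0$, and the bound on $N$ makes the solutions locally bounded. Every limit is asymptotic to $e^z$ on the ray $\arg z=-2\theta_1$, where $e^z$ decays. The limit is therefore unique. By the Bessel asymptotics [19, §10.40], it is

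$$f=\sqrt{2\pi z}\,I_1(z)-i\sqrt{2z/\pi}\,K_1(z).$$

For $z>0$ we have $f\bar f_z-f_z\bar f=-4i$. Hence

$$\mathcal W(\Gamma^2)=-\Gamma^{-1}e^{2\Gamma\tau}[1+o(1)]. \tag{21}$$

Thus $\mathcal W$ has finitely many real zeros and is not a polynomial. Its order is at most $1/2$, so it has infinitely many zeros. ∎

### C. High overtones above the threshold

For fixed $q>q_*$ we now show that, with $m=n+2\to\infty$,

$$\frac{\Gamma_n}{\kappa}=m-\frac{q\nu}{\Gamma_{\rm E}(2-\nu)}\,(2\kappa m)^{-\nu}+o(m^{-\nu}), \tag{22}$$

where $\Gamma_{\rm E}$ is Euler's gamma function.

The arc of Lemma 1(a) and its mirror image form a loop $0<\sigma<2L$ around the horizon. Evaluating the Wronskian at the end of the loop gives $\mathcal W=-i\phi(2iL)$. The Born series then reads

$$\Gamma\mathcal W=\sin2\Gamma L-\frac1\Gamma\int_0^{2L}\sin[\Gamma(2L-\sigma)]\sin(\Gamma\sigma)\,U\,d\sigma+O\big(\epsilon^2e^{2L|\mathrm{Im}\,\Gamma|}\big),$$

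with $\epsilon=\int\min(\sigma,2L-\sigma,1/|\Gamma|)\,|U|\,d\sigma$. To bound a term of the series, pair each factor $U$ with the adjacent sine on the side of the nearer endpoint. Equation (10) gives $\epsilon^2=o(|\Gamma|^{-\nu})$.

For large $m$, Rouché's theorem gives $m$ zeros in $|E|<(m+\tfrac12)^2\kappa^2$, the last at $\Gamma=m\kappa+O(\epsilon)$. One of them is $E=0$, which fixes $m=n+2$. Expanding about $m\kappa$ gives

$$\Gamma_n-m\kappa=-\frac{1}{2Lm\kappa}\int_0^{2L}U\sin^2(m\kappa\sigma)\,d\sigma+O(\epsilon^2).$$

The function $\zeta=e^{-2\kappa x}$ has one simple zero inside the loop and modulus one on it. It therefore maps the interior conformally onto the unit disc. Write $U=\sum_{m\ge1}U_m\zeta^m$. By Cauchy's theorem the integral term equals $U_m/(4m\kappa)$.

The function $U$ continues across the unit circle except at $\zeta=1$. In a slit neighborhood of that point, $U\sim-q\nu(2\kappa)^p(1-\zeta)^{-p}$. Under these conditions the transfer theorem [20] gives $U_m\sim-q\nu(2\kappa)^pm^{p-1}/\Gamma_{\rm E}(p)$. This proves Eq. (22).

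## V. Exceptional-point law

By Theorem 1, infinitely many modes change character at $q_*$. We now locate the collisions through which this happens. Let $\kappa_*=\kappa(q_*)$ and $\Lambda_n=(2n+\tfrac12)\kappa_*$.

**Theorem 2.** *Let $s<0$. For every large $n$ there is a charge $q_n<q_*$ with a double, purely imaginary QNM at $\Gamma=\Lambda_n+o(1)$. As $q$ increases through $q_n$, an oscillating pair turns into two purely damped modes with square-root splitting. Moreover, $q_n\to q_*$ and*

$$\Big|\frac{d\tau}{dq}\Big|(q_*-q_n)=\begin{cases}\dfrac{q\,\Gamma_{\rm E}(1+\nu)\sin^2(\pi\nu/2)}{2^\nu(1-\nu)}\;\dfrac{1+o(1)}{\Lambda_n^{1+\nu}},&\nu<1,\\[3mm]\dfrac{3q}{4\Lambda_n^2}\Big[\ln\Lambda_n+\gamma_{\rm E}+\dfrac13\ln\dfrac{16}{b}-\dfrac76+o(1)\Big],&\nu=1,\\[3mm]\dfrac{\pi K}{2}\sin\dfrac{\pi\delta}{2}\displaystyle\int_0^\infty z^{\delta-1}J_1(z)^2dz\;\dfrac{1+o(1)}{\Lambda_n^{1+\delta}},&\nu>1.\end{cases} \tag{23}$$

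*All coefficients are evaluated at $q_*$, and $\gamma_{\rm E}$ is Euler's constant.*

*Proof.* By Lemma 1(b) and the local inversions at the two endpoints, $u$ is analytic along $x=x_s\xi$, $0<\xi<1$, for $q$ in a complex neighborhood of $q_*$. On this segment Eq. (9) becomes

$$-\psi_{\xi\xi}+\Big[\frac{3}{4(1-\xi)^2}+Q\Big]\psi=\mu^2\psi,\qquad \mu=\Gamma(L-i\tau). \tag{24}$$

Here $Q$ is analytic in $q$, and uniformly $Q=O(\xi^{\nu-2}+(1-\xi)^{\delta-2})$. Let $\varepsilon$ be $n^{-\nu}$, $n^{-1}\ln n$ or $n^{-\delta}$ in the three cases of Eq. (23).

Use the solution $\chi$ that vanishes at the singularity, rescaled so that $\chi\sim\sqrt{\pi\Gamma y/2}\,I_1(\Gamma y)$. On the segment $\chi=e^{-3\pi i/4}\hat\chi$, where

$$\hat\chi\sim\sqrt{\pi\mu(1-\xi)/2}\;J_1\big(\mu(1-\xi)\big)\qquad(\xi\to1),$$

and $B_+=-e^{-3\pi i/4}\hat\chi(0)$. Put $\mu=\mu_n+z$ with $\mu_n=(n+\tfrac14)\pi$. Apply Eq. (13) from each endpoint and evaluate the Wronskian at $\xi=1/2$. For $|z|\le2$ this gives

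$$(-1)^n\hat\chi(0)=\sin z+O(\varepsilon)=[1+O(\varepsilon)]\sin(z-z_n),\qquad z_n=O(\varepsilon).$$

The second form follows from Rouché's theorem and the maximum principle.

Take $w=\Gamma L-\mu_n$ and $v=\mu_n\tau/L$ as coordinates, which Eq. (3) permits. Then $z=w-iv-ivw/\mu_n$, and

$$e^{-i\Gamma L}B_+=[1+O(\varepsilon)]\,e^{-iw}\sin(z-z_n). \tag{25}$$

The mirror segment gives the corresponding formula for $B_-$. On a fixed complex neighborhood of $(w,v)=(0,0)$, therefore,

$$F\equiv\tfrac i2\Delta=\tfrac12\big(e^v-e^{-v}\cos2w\big)+O(\varepsilon). \tag{26}$$

By Cauchy's estimates this holds with derivatives. At the origin the limiting function has $F=F_w=0$, $F_v=1$ and $F_{ww}=2$. The implicit function theorem gives a unique nearby solution of $F=F_w=0$. It has $w,v=O(\varepsilon)$ and is real by symmetry. There $F_v>0$ and $F_{ww}>0$, which gives the stated splitting. The eigenfunctions coalesce because the normalizable solution is unique.

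For real arguments, $F$ is minus the imaginary part of Eq. (25). At the exceptional point this gives

$$v=-\mathrm{Im}\,z_n+O(\varepsilon^2).$$

At $\mu=\mu_n+z_n$ the solution $\hat\chi$ vanishes at both ends, so

$$\mathrm{Im}(\mu^2)\int_0^1|\hat\chi|^2d\xi=\int_0^1\mathrm{Im}\,Q\,|\hat\chi|^2d\xi.$$

Let $\Pi_n$ equal $\sin^2(\mu_n\xi)$ for $\xi<1/2$, and $\frac\pi2\mu_n(1-\xi)J_1(\mu_n(1-\xi))^2$ for $\xi>1/2$. Equation (13) gives

$$|\hat\chi|^2=\Pi_n+O(\varepsilon)\min[1,n\xi,n(1-\xi)]^2,\qquad \int_0^1|\hat\chi|^2d\xi=\tfrac12+O(\varepsilon).$$

Since $q_n-q_*=O(\varepsilon/n)$, we may evaluate $Q$ at $q_*$, where $\mathrm{Im}\,Q=-L^2\,\mathrm{Im}\,U$. Combining these relations,

$$\Lambda_n^2\,\tau(q_n)=\int_0^L\mathrm{Im}\,U(i\sigma)\,\Pi_n(\sigma/L)\,d\sigma+O(n\varepsilon^2). \tag{27}$$

By Eq. (10), $\mathrm{Im}\,U$ behaves as $q\nu\sin(\pi\nu/2)\,\sigma^{\nu-2}$ at the boundary and as $K\sin(\pi\delta/2)(L-\sigma)^{\delta-2}$ at the singularity. The boundary dominates for $\nu<1$ and the singularity for $\nu>1$. Rescaling by $\Lambda_n$ and using dominated convergence gives the first and third lines of Eq. (23). For the first line we use

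$$\int_0^\infty z^{\nu-2}\sin^2z\,dz=\frac{\Gamma_{\rm E}(\nu)\sin(\pi\nu/2)}{2^\nu(1-\nu)}.$$

For $\nu=1$ both ends contribute, and $\mathrm{Im}\,U-q/\sigma-q/[2(L-\sigma)]$ is integrable. From $U\,dx=-G\,du/u$ and $bu^2=1/(2y)-q/2+o(1)$ we find

$$\int_{\sigma_0}^{L-\sigma_1}\mathrm{Im}\,U\,d\sigma=-q\Big[\ln\sigma_0+\tfrac12\ln(2b\sigma_1)+\tfrac34\Big]+o(1)\qquad(\sigma_0,\sigma_1\to0).$$

On this interval $\Pi_n$ averages to $1/2$ as $n\to\infty$. The two end pieces follow from the standard large-$X$ limits

$$2\int_0^X\frac{\sin^2z}{z}\,dz=\ln2X+\gamma_{\rm E}+o(1),\qquad \pi\int_0^XJ_1^2\,dz=\ln8X+\gamma_{\rm E}-2+o(1).$$

The cutoffs cancel in the sum, which gives the second line of Eq. (23). In all three cases $\tau(q_n)>0$ for large $n$, so $q_n<q_*$. ∎

For $s=-1/2$, Eqs. (4) and (23) give, with rounded constants,

$$q_n\simeq0.82525-0.1645\,\frac{\ln\Lambda_n+0.916}{\Lambda_n^2},\qquad \Lambda_n\simeq0.67475\,\big(2n+\tfrac12\big). \tag{28}$$

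## VI. Rotation

Complete overdamping survives slow rotation, with one bound for all overtones.

**Corollary.** *For each $s<0$ and $q>q_*$ there is $a_0>0$ with the following property. For rotation parameter $|a|<a_0$, every axisymmetric scalar QNM with zero axial momentum is purely imaginary and simple.*

*Proof.* By the boost map of Ref. [1], these modes solve the static equation with frequency $\Omega=\gamma\omega$ and squared momentum $\Omega_H^2\Omega^2$. Here $\gamma=\sqrt{1+a^2}$ and $\Omega_H=a/\gamma$. Define

$$g=\sqrt{1-\Omega_H^2h},\qquad \tilde x=\int_0^u\frac{g\,du}{h},\qquad \tilde u=u\,g^{-1/2}.$$

The radial equation is then Eq. (8) in the variables $\tilde x,\tilde u$, with $E=-\Omega^2$. Since $g(1)=1$, both $L$ and the horizon condition are unchanged.

For small $a$, $g$ has no zeros on or inside the static loop. The curve $\tilde x=i\sigma$ stays close to the static curve and ends on the real axis at $\sigma=L$. With $\tilde U=\tilde u_{\tilde x\tilde x}/\tilde u$, the function

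$$\sigma^p\,\mathrm{Im}\,\tilde U(i\sigma)/(L-\sigma)$$

extends to $0\le\sigma\le L$ and is jointly continuous in $\sigma$ and $a$.

At $a=0$ it is strictly positive. This follows from Eq. (10) at $\sigma=0$ and from Lemma 2 in the interior. Near $\sigma=L$ we have $\mathrm{Im}\,U\ge\mathrm{Im}(AH)$, which is at least a positive multiple of $\theta$, and $\theta\sim H(u_*)(L-\sigma)$.

Positivity therefore persists for small $a$. The proof of Theorem 1(i) shows that $\Delta$ has only simple real zeros in $\mathrm{Re}\,\Gamma>0$. By Eq. (12), the same holds for $\mathcal W$. ∎

## VII. Consistency checks and scope

No modes were computed numerically for this paper. Our decimals are evaluations of closed formulas, and they can be compared with the results of Ref. [1] for $s=-1/2$.

At $q=1$, Eq. (22) gives $\Gamma_n/\kappa=n+2-1/(n+2)$, which is the exact spectrum found there. At $q=0.9$ it gives $1.625$ and $2.750$ for the first two modes, against the reported $1.637$ and $2.722$.

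Although Eq. (28) is asymptotic, it is already close to the three known collisions:

| $n$ | 1 | 2 | 3 |
|---|---|---|---|
| Eq. (28) | 0.742 | 0.789 | 0.805 |
| Ref. [1] | 0.726 | 0.786 | 0.804 |

The leading part of Eq. (26) is the condition $\sin2\Gamma L=e^{2\Gamma\tau}$. Dropping one exponential of the sine gives the standard overtone condition $1+2ie^{2\Gamma x_s}=0$ [7,11]. At the threshold the two exponentials have equal size, which explains why the standard condition fails there.

The results concern a massless test scalar at zero momentum. Theorem 1 covers every mode, every charge and every $s<0$. Theorem 2 is proved for large $n$ and does not claim to list all exceptional points. The corollary gives no value for $a_0$. Nonzero momentum, rapid rotation, and electromagnetic or gravitational perturbations are not treated.

## VIII. Conclusion

For all negative power-Maxwell exponents, the zero-momentum scalar spectrum is completely overdamped exactly when $\mathrm{PV}\int_0^\infty du/h\le0$. For $s=-1/2$, the collision at $q\simeq0.726$ found in Ref. [1] leaves infinitely many overtones oscillating. Infinitely many further exceptional points lie below $q_*\simeq0.82525$ and approach it at the rate $\ln n/n^2$. From $q_*$ to the solvable endpoint no mode oscillates and no collision occurs. The full boundary of this completely overdamped region in the plane of charge and rotation remains open.

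## References

[1] F. S. Mirekhtiary and İ. Sakallı, *Impact of nonlinear electrodynamics on quasinormal modes of rotating black strings*, arXiv:2610.33309.

[2] G. T. Horowitz and V. E. Hubeny, Phys. Rev. D **62**, 024027 (2000).

[3] S. Ponglertsakul, P. Burikham and L. Tannukij, Eur. Phys. J. C **78**, 584 (2018).

[4] R. A. Davison and B. Goutéraux, J. High Energy Phys. 01 (2015) 039.

[5] J. P. Cavalcante and M. Richartz, arXiv:2607.09878.

[6] *Quasinormal modes of Reissner-Nordström and Kerr-Newman black holes: Interplay between Matsubara frequency and algebraically special frequency*, arXiv:2612.23784.

[7] V. Cardoso, J. Natário and R. Schiappa, J. Math. Phys. **45**, 4698 (2004).

[8] G. Festuccia and H. Liu, J. High Energy Phys. 04 (2006) 044.

[9] M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, J. High Energy Phys. 01 (2024) 036.

[10] S. Grozdanov, S. Valach and M. Vrbica, arXiv:2603.15598.

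[11] S. A. Hartnoll and A. Zhiboedov, arXiv:2609.07514.

[12] L. Fidkowski, V. Hubeny, M. Kleban and S. Shenker, J. High Energy Phys. 02 (2004) 014.

[13] S. A. Hartnoll, G. T. Horowitz, J. Kruthoff and J. E. Santos, arXiv:2006.10056.

[14] S. P. Kumar and V. Vaganov, arXiv:1512.07184.

[15] P. Dorey, C. Dunning and R. Tateo, J. Phys. A **34**, 5679 (2001).

[16] K. C. Shin, Commun. Math. Phys. **229**, 543 (2002).

[17] M. G. Gasymov, Funct. Anal. Appl. **14**, 11 (1980).

[18] A. Kostenko, A. Sakhnovich and G. Teschl, Inverse Problems **26**, 105013 (2010).

[19] NIST Digital Library of Mathematical Functions, Chap. 10.

[20] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
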